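\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\sss}{\textsc{SSS}}
\newcommand{\yes}{\texttt{YES}}
\newcommand{\no}{\texttt{NO}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Spanning Adjacency Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of an $n$-node graph must we read before we can say, in constant time per edge, which edges belong to a spanning subgraph on $(1+\eps)n$ edges? Bodwin and Fleischmann [ITCS '24] built such an \emph{adjacency oracle} in $\Oish(n\eps^{-1})$ time, and ruled out time $O(n^{1-\gamma})$ for constant $\gamma>0$. A recent sampling theorem of Chen and Chen removes the logarithmic factors from their upper bound.

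We show that the optimal expected construction time, for failure probability $\delta$, is
$$\Theta\big(\min\{n^2,\ n\eps^{-1}\log(1/\delta)\}\big),$$
and that within this time one can preserve distances as well as connectivity. Our subgraph has stretch $O(\eps^{-1}\log(2+\eps n))$, which is the best possible for its size. The lower bound holds for connectivity alone, even if each query may make a small linear number of probes to the input. It follows that Local Computation Algorithms for the problem need $\Omega(n)$ probes on general graphs; the previous bound was $\Omega(\sqrt n)$.

We also construct an oracle for a $(2k-1)$-spanner on $O(n^{1+1/k})$ edges in $\Oish(n^{1+2/k})$ time, which answers an open question of Bodwin and Fleischmann. Under the girth conjecture, this exponent is optimal up to an additive $O(1/k^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A dense graph has many sparse subgraphs with the same connected components, and so one may hope to find one while ignoring most of the input. The basic version of this task is the following.

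\begin{mdframed}[backgroundcolor=gray!20]
\texttt{Sparse Spanning Subgraph} (\sss{}):
\begin{itemize}
\item \textbf{Input:} A simple, undirected, unweighted graph $G=(V,E)$ on $n$ nodes, and $\eps>0$.
\item \textbf{Output:} A subgraph $H$ with the same connected components as $G$ and at most $(1+\eps)n$ edges.
\end{itemize}
\end{mdframed}

Listing the edges of $H$ can take $\Omega(n^2)$ time, because a single bridge may be hidden between two dense graphs. Bodwin and Fleischmann \cite{BF24} observed that this obstacle disappears if $H$ is returned implicitly. The algorithm then only has to accept the bridge when someone asks about it.

\subsection{Adjacency Oracles and Optimal Algorithms for \sss{}}

\begin{definition}[Adjacency Oracles \cite{BF24}]
An \textbf{adjacency oracle} for $H\subseteq G$ is a data structure, built by a randomized preprocessing algorithm, that deterministically answers each query $(u,v)\in E(G)$ with \yes{} if $(u,v)\in E(H)$ and with \no{} otherwise.
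\end{definition}

Algorithms access $G$ by \emph{probes}. A probe returns the degree of a node, or the $j$th entry of an adjacency list, or whether two nodes are adjacent (and if so, their positions in each other's lists). The definition in \cite{BF24} asks for $\Oish(1)$ query time. All of our oracles answer in $O(1)$ time without probing $G$, while our lower bounds allow queries to probe $G$ many times.\footnote{We work on a word RAM on which uniform and geometric random variables can be drawn in constant expected time; see \cite{BrF13}. The notation $\Oish$ hides $\mathrm{polylog}(n)$ factors, and ``high probability'' means $1-n^{-c}$ for any desired constant $c$.}

The main theorem of \cite{BF24} is that an oracle for \sss{} can be built in $\Oish(n\eps^{-1})$ time, and not in $O(n^{1-\gamma})$ time for any constant $\gamma>0$. That paper also derives the upper bound from a theorem of Holm, King, Thorup, Zamir, and Zwick \cite{HKTZZ19}: if each node samples $r=\Omega(\log n)$ incident edges, then in expectation $O(n/r)$ edges join different components of the sample. Chen and Chen \cite{CC26} recently proved this for all $r\geq 2$. Their theorem gives an oracle of expected size $(1+\eps)n$ in $O(n\eps^{-1})$ time, which is the best previous upper bound.

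This leaves two questions. The lower bound does not grow with $\eps^{-1}$, so is the upper bound tight? And these constructions guarantee only connectivity, so what does it cost to keep paths short? Recall that $H$ is a \emph{$t$-spanner} of $G$, or has \emph{stretch} $t$, if $\dist_H\le t\cdot\dist_G$ for all pairs of nodes. It suffices to check this for the endpoints of each edge. Our main result answers both questions.

\begin{theorem}[Optimal Adjacency Oracles for \sss{}]\label{thm:main}
Let $1/n\le\eps\le1$ and $0<\delta\le 1/10$, and put $T=\min\{n^2,\ n\eps^{-1}\log(1/\delta)\}$.
\begin{itemize}
\item \textbf{(Upper Bound)} In expected time $O(T)$, one can build an adjacency oracle for a subgraph $H$ that is always an $O(\eps^{-1}\log(2+\eps n))$-spanner of $G$, and that has at most $(1+\eps)n$ edges with probability at least $1-\delta$.
\item \textbf{(Lower Bound)} Every algorithm that builds an adjacency oracle for \sss{} with probability at least $1-\delta$ makes $\Omega(T)$ expected preprocessing probes on some input. This holds even if each query may make $cn$ probes, for an absolute constant $c>0$.
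\end{itemize}
\end{theorem}

For example, $O(n)$ expected time suffices for an $O(\log n)$-spanner of expected size $O(n)$, however dense the input is. Our proof does not use \cite{HKTZZ19} or \cite{CC26}.\footnote{For a worst-case time bound, cut off and restart the construction $O(\log(1/\delta))$ times, returning $H=G$ if every attempt is cut off. This costs a factor $O(\log(1/\delta))$, which is constant when $\delta$ is.}

It is well known that this stretch cannot be improved, regardless of running time. Take a $6$-regular graph on $N=\Theta(\eps n)$ nodes, with $2N>\eps n$ and girth $\Omega(\log N)$ \cite{ES63}. Replace its edges by paths of length $\Theta(\eps^{-1})$, and attach leaves until there are $n$ nodes. The result has $n+2N$ edges and girth $\Omega(\eps^{-1}\log(2+\eps n))$.

\subsection{Adjacency Oracles vs.\ Local Computation Algorithms}

A Local Computation Algorithm (LCA) for \sss{} is an oracle whose preprocessing makes no probes, and whose queries share a random string and may probe $G$. Levi, Ron, and Rubinfeld \cite{LRR20} and Parter, Rubinfeld, Vakilian, and Yodpinyanee \cite{PRVY19} proved that $\Omega(\sqrt n)$ probes per query are needed. On general graphs, the upper bound comes from building an oracle afresh for every query \cite{BF24}. This seemingly wasteful method turns out to be optimal.

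\begin{corollary}\label{cor:lca}
For constant $\eps>0$ and success probability $9/10$, the probe complexity of LCAs for \sss{} on general graphs is $\Theta(n)$.
\end{corollary}
\begin{proof}
For the upper bound, each query runs the construction of Theorem \ref{thm:main} with $\delta=1/20$ on the shared random string, and cuts it off after $20$ times its expected time bound. The lower bound is the case of no preprocessing in Theorem \ref{thm:ssslb}.
\end{proof}

Bodwin and Fleischmann suggested studying the tradeoff between preprocessing time and query time. For constant $\eps$, Theorem \ref{thm:main} shows that there is none: one of the two must be $\Omega(n)$. Our hard instances are dense, so they say nothing about Rubinfeld's question \cite{Rubinfeld17} on sparse inputs.

\subsection{Adjacency Oracles for Graph Spanners}

Every graph has a $(2k-1)$-spanner on $O(n^{1+1/k})$ edges, and this is optimal under the girth conjecture \cite{girth}. For $k=2$ and $k=3$, oracles for spanners of size $\Oish(n^{1+1/k})$ are built in $\Oish(n^{3/2})$ time in \cite{BF24}. For larger $k$, the construction there takes $\Oish(n+|E|/\rho)$ time but loses a factor $\rho^2$ in size. It was left open whether optimal size is achievable in polynomially subquadratic time. We show that it is.

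\begin{theorem}[Adjacency Oracles for $(2k-1)$-Spanners]\label{thm:spanner}
For $2\le k\le\log n$, in expected time $O(n^{1+2/k}\log^2n)$ one can build an adjacency oracle for a $(2k-1)$-spanner that has $O(n^{1+1/k})$ edges with high probability.
\end{theorem}

\begin{theorem}[Adjacency Oracles for $5$-Spanners]\label{thm:five}
In expected time $\Oish(n^{4/3})$ one can build an adjacency oracle for a $5$-spanner that has $\Oish(n^{4/3})$ edges with high probability.
\end{theorem}

Theorem \ref{thm:five} suggests that time $\Oish(n^{1+1/k})$ might suffice for every $k$. This is false.

\begin{theorem}[Lower Bound for Spanners]\label{thm:introlb}
Fix $k\geq3$, let $h=\lfloor k/3\rfloor$, and assume that for all large $N$ there is an $N$-node graph with $\Omega(N^{1+1/h})$ edges and girth at least $2h+2$. Building, with probability $9/10$, an oracle with $\Oish(1)$ probes per query for a $(2k-1)$-spanner on $\Oish(n^{1+1/k})$ edges requires $\widetilde\Omega(n^{\alpha})$ expected preprocessing probes, where
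$$\alpha=\Big(1-\frac1k\Big)\Big(1+\frac1{h+1}\Big)\ \geq\ 1+\frac2k-\frac{12}{k^2}.$$
\end{theorem}

The assumption is the girth conjecture for $h$. It is known for $h=1,2,3,5$, by complete bipartite graphs, projective planes, and \cite{Benson66}. For instance, $15$-spanners of size $\Oish(n^{9/8})$ unconditionally require $\widetilde\Omega(n^{7/6})$ preprocessing. Our results leave the following gaps.

\paragraph{Open Question.} What is the exact preprocessing exponent for a fixed $k$? We determine it only up to $O(1/k^2)$, and in general only under the girth conjecture.

\paragraph{Open Question.} Do LCAs for \sss{} need $\Omega(n\eps^{-1})$ probes when $\eps=o(1)$? Our proof gives only $\Omega(n)$.

\section{Spanning Adjacency Oracles}

Our constructions have two stages. The first groups the nodes into clusters of small radius, in such a way that nodes of high degree occupy few clusters. The second turns any such clustering into an oracle. We begin with the second stage, which is also used for Theorem \ref{thm:spanner}.

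\subsection{From Clusterings to Adjacency Oracles}\label{sec:core}

\begin{definition}[Clusterings]
A \textbf{clustering} consists of an edge set $F\subseteq E(G)$ and a partition of $V$ into clusters. Each cluster $C$ has a \emph{center}, which need not lie in $C$, and an integer \emph{radius} $\rho_C\geq0$, such that every node of $C$ is within distance $\rho_C$ of the center in $F$. Let $D_C$ be the largest $G$-degree of a node in $C$. For parameters $r\geq1$ and $z>1$, the \textbf{weight} of the clustering is
$$W=\sum_C\max\{1,D_C/r\}\cdot z^{2\rho_C}.$$
\end{definition}

\begin{theorem}\label{thm:core}
Suppose we are given a clustering of weight $W$ and an integer $k$ with $z^k\geq2W$. In expected time $O(nr+k+|F|)$ we can build an adjacency oracle for a subgraph $H\supseteq F$ that is always a $(2k-1)$-spanner of $G$ and satisfies $\E|E(H)\setminus F|\le2zW$.
\end{theorem}

We run a random-shift spanner algorithm on a sample of the edges between clusters, charging paths for the clusters that they cross. The shift method is due to Miller, Peng, Vladu, and Xu \cite{MPVX15} and Elkin and Neiman \cite{EN19}; we use geometric shifts with ties broken by identifiers, as in \cite{FGV21}. To count the unsampled edges that the oracle accepts, we adapt Chan's backwards analysis \cite{Chan98} of the Karger--Klein--Tarjan sampling lemma \cite{KKT95}.

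\paragraph{Preprocessing Algorithm.} Let $w_C=2\rho_C+1$, and give the $N$ clusters distinct labels $\phi_C\in\{0,\frac1N,\dots,\frac{N-1}N\}$.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{Clustered Adjacency Oracle Preprocessing}
\begin{enumerate}
\item Draw independent integers $X_C\geq0$ with $\Pr[X_C\geq j]=z^{-j}$. Redraw all of them until $2\rho_C+X_C<k$ for every $C$. Set $\beta(C)=\rho_C+X_C+\phi_C$.
\item Each node $v$ samples each incident edge independently with probability $\min\{1,r/\deg(v)\}$. Let $S$ be the set of sampled edges that join different clusters.
\item View $S$ as a multigraph on the clusters, in which entering $C$ costs $w_C$. Let $\cost(A,C)$ be the least cost of a path from $A$ to $C$, with $\cost(C,C)=0$. Compute the \emph{level}
$$\lambda(C)=\max_A\big(\beta(A)-\cost(A,C)\big)$$
of each cluster, and its \emph{source} $\sigma(C)$, which is the maximizing $A$.
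\item An edge between distinct clusters $C,C'$ with $\lambda(C')\geq\lambda(C)$ is a \emph{candidate} for the pair $(C,\sigma(C'))$. For each pair that has a candidate in $S$, record the one with the largest $\lambda(C')$, breaking ties by a fixed order on edges. Let $R$ be the set of recorded edges.
\end{enumerate}
\end{mdframed}

Costs are integers, so the source $\sigma(C)$ is unique and is determined by the fractional part of $\lambda(C)$.

\paragraph{Query Algorithm.} A query $(u,v)$ is answered as follows.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{Clustered Adjacency Oracle Query}
\begin{itemize}
\item If $(u,v)\in F\cup R$, answer \yes{}. Else if $u,v$ lie in the same cluster, answer \no{}.
\item Otherwise, name the endpoints so that $u\in C$, $v\in C'$ and $\lambda(C)\le\lambda(C')$, breaking ties by label. Answer \no{} if an edge was recorded for $(C,\sigma(C'))$, and \yes{} if not.
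\end{itemize}
\end{mdframed}

\begin{lemma}\label{lem:time}
Preprocessing takes expected time $O(nr+k+|F|)$, and queries take $O(1)$ time.
\end{lemma}
\begin{proof}
An attempt at Step 1 fails with probability at most $\sum_Cz^{2\rho_C-k}\le W/z^k\le1/2$. Step 2 takes $O(nr)$ expected time by making geometric jumps along each list. For Step 3, run Dijkstra's algorithm from the top level down, keeping tentative levels in $k$ buckets according to their integer parts. Each cost is at least $1$, so clusters in the same bucket cannot improve one another and may be handled in any order. This takes $O(n+k+|S|)$ time. Step 4 takes one pass over the sampled edges at each cluster. Finally, we store $F$, $R$, and the recorded pairs in static hash tables \cite{FKS84}.
\end{proof}

\begin{claim}\label{cla:parent}
Let $A=\sigma(C)$. If $A\neq C$, then an edge is recorded for $(C,A)$, and it leads to a cluster with source $A$ and level $\lambda(C)+w_C$. In all cases, each node of $C$ is within distance $\rho_A+\beta(A)-\lambda(C)$ of the center of $A$ in $F\cup R$.
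\end{claim}
\begin{proof}
Every $S$-neighbor of $C$ has level at most $\lambda(C)+w_C$. If $A\ne C$, then the cluster before $C$ on a cheapest path from $A$ attains this level, and its fractional part shows that its source is $A$. This proves the first statement.

For the second, use induction in decreasing order of level. If $A=C$, the bound is $\rho_C$. Otherwise, any node of $C$ can walk through the center of $C$ and across the edge recorded for $(C,A)$ in at most $w_C$ steps. It arrives in a cluster with source $A$ and level $\lambda(C)+w_C$.
\end{proof}

\begin{lemma}\label{lem:stretch}
$H$ is a $(2k-1)$-spanner of $G$.
\end{lemma}
\begin{proof}
Consider an edge $(u,v)$ that receives the answer \no{}. If $u,v$ lie in one cluster $C$, their distance in $F$ is at most $2\rho_C<k$. Otherwise, in the notation of the query algorithm, let $A=\sigma(C')$. Some edge $(u',v')$ is recorded for $(C,A)$, with $u'\in C$. Both $v$ and $v'$ lie in clusters with source $A$ and level at least $\lambda(C)\geq\beta(C)\geq\rho_C$. By Step 1, $\rho_A+\beta(A)<k$. So by Claim \ref{cla:parent}, both are at distance less than $k-\rho_C$ from the center of $A$. Distances are integers, and hence
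\[\dist_H(u,v)\le2\rho_C+1+2(k-1-\rho_C)=2k-1.\qedhere\]
\end{proof}

\begin{claim}\label{cla:pairs}
Fix $S$ and a cluster $C$. The expected number of pairs $(C,A)$ with a recorded edge is at most $2z^{w_C}$.
\end{claim}
\begin{proof}
First suppose that the $X_A$ are drawn once, without redrawing. For each $A$ that can reach $C$, let $t_A=\beta(A)-\cost(A,C)$ and $T_A=\max_{A'\neq A}t_{A'}$. If an edge is recorded for $(C,A)$, then $C$ has an $S$-neighbor with source $A$ and level at least $\lambda(C)$. Thus $t_A\geq\lambda(C)-w_C\geq T_A-w_C$.

For real $t$ and integer $w\ge 0$ we have $\Pr[X_A\geq t-w]\le z^w\Pr[X_A\geq t]$. Since $T_A$ is independent of $X_A$,
$$\sum_A\Pr[t_A\geq T_A-w_C]\le z^{w_C}\sum_A\Pr[t_A\geq T_A]=z^{w_C},$$
where the last step holds because the $t_A$ are distinct. Redrawing conditions on an event of probability at least $1/2$, which at most doubles the expectation.
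\end{proof}

\begin{lemma}\label{lem:size}
$\E|E(H)\setminus F|\le2zW$.
\end{lemma}
\begin{proof}
Fix the values $X_C$, and write $R(S)$ for the edges recorded from the sample $S$. Let $e\notin F$ join two different clusters. We claim that if the oracle accepts $e$, then $e\in R(S\cup\{e\})$.

Suppose that $e\notin R(S\cup\{e\})$. By Claim \ref{cla:parent}, every level for $S\cup\{e\}$ is attained along a path of recorded edges, and these all lie in $S$. So $S$ and $S\cup\{e\}$ give the same levels and sources. They also record the same edge for each pair, since $e$ wins for no pair. In $S\cup\{e\}$, the edge $e$ is a candidate for the pair that the query algorithm inspects. Hence another edge is recorded for that pair, and the answer is \no{}. This proves the claim.

Let $p_e=\Pr[e\in S]$. Edges enter $S$ independently and $R(S)\subseteq S$, so
$$\Pr[e\in E(H)]\le\Pr[e\in R(S\cup\{e\})]=\Pr[e\in R(S)]/p_e.$$
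Therefore $\E|E(H)\setminus F|\le\E\sum_{e\in R(S)}1/p_e$. An edge recorded for a pair $(C,A)$ has an endpoint in $C$, so it satisfies $1/p_e\le\max\{1,D_C/r\}$. Averaging over the $X_C$ and using Claim \ref{cla:pairs}, the total is at most $\sum_C\max\{1,D_C/r\}\cdot2z^{w_C}=2zW$.
\end{proof}

Lemmas \ref{lem:time}, \ref{lem:stretch}, and \ref{lem:size} prove Theorem \ref{thm:core}. We will pass from expected size to a tail bound by testing the oracle.

\begin{lemma}\label{lem:boost}
Suppose a procedure outputs, in expected time $T_0$, an edge set $\Phi$ and an oracle for a subgraph $H$ such that $Y=|E(H)\setminus\Phi|$ has expectation at most $B$. For $\delta\le 1/10$, in expected time $O(T_0+\min\{n^2,\ n^2B^{-1}\log(1/\delta)\})$ we can select an output of the procedure that has $Y\le8B$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
Run the procedure, and draw $\Theta(n^2B^{-1}\log(1/\delta))$ uniform pairs $(u,j)\in V\times[n]$. For each, the $j$th edge at $u$ exists and lies in $E(H)\setminus\Phi$ with probability $2Y/n^2$, so we obtain an estimate of $Y$. (If this would take more than $n^2$ samples, compute $Y$ exactly.) Keep the output if the estimate is at most $4B$, and otherwise repeat.

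By Chernoff bounds, an output with $Y\le2B$ is kept with probability at least $1/2$, and one with $Y>8B$ is kept with probability at most $\delta/4$. By Markov's inequality there are at most $4$ rounds in expectation, and so the failure probability is at most $\delta$.
\end{proof}

\subsection{Adjacency Oracles for Sparse Spanning Subgraphs}

We now need a clustering with $\sum_CD_C=O(n)$. The same sum, taken over the components of a random sample, is the potential function of Chen and Chen \cite{CC26}. We also need small radii, and we obtain them by sampling adaptively.

\paragraph{Preprocessing Algorithm.} Fix a positive integer $L$. Call a node \emph{heavy} if its degree exceeds $L$, and \emph{light} otherwise. The following procedure \emph{assigns} nodes. An assigned node $v$ has a center $\ctr(v)$ and, unless it is itself a center, a parent. Separately, a node can be \emph{marked} by an adjacent center. Every marked node is assigned, though possibly to a different center.

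\begin{mdframed}[backgroundcolor=gray!20]
\textbf{Choosing Centers}

\medskip\noindent Go through the heavy nodes in order of nonincreasing degree. If the current node $v$ is unassigned, repeat the following step until it is assigned.
\begin{itemize}
\item With probability $1/\deg(v)$, make $v$ a center, with $\ctr(v)=v$, and read its whole list. Every unmarked neighbor is now marked by $v$. Every unassigned neighbor is assigned, with parent and center $v$.
\item Otherwise, draw a uniform neighbor $u$ of $v$. If $u$ is marked, by $x$ say, then assign $v$ with parent $u$ and center $x$.
\end{itemize}
\end{mdframed}

A parent is assigned before its children, so the parent pointers form a forest rooted at the centers. The center of a non-root node is either its parent or a neighbor of its parent.

\begin{lemma}\label{lem:centers}
The procedure takes $O(n)$ expected time, and the expected sum of the degrees of the centers is at most $2n$. If $v$ is assigned and $a$ is $v$ or an ancestor of $v$, then $\deg(\ctr(a))\geq\deg(v)$.
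\end{lemma}
\begin{proof}
Condition on the state when the turn of an unassigned node $v$ begins. Let $d=\deg(v)$, and let $f$ be the fraction of its neighbors that are marked. Each step ends the turn with probability $q=1/d+(1-1/d)f\geq f$. The expected number of steps is $1/q$, and $v$ becomes a center with probability $1/(qd)$. So the expected contribution of $v$ to the degree sum is also $1/q$. Meanwhile, the expected number of newly marked nodes is
$$\frac1{qd}\cdot(1-f)d\ \geq\ \frac1q-1.$$
No node is marked twice. Summing over turns, both the number of steps and the degree sum have expectation at most $2n$. The initial sort takes $O(n)$ time.

For the last statement, suppose $v$ is assigned during the turn of $u$. Then $v$ was unassigned when this turn began, so $\deg(v)\le\deg(u)$. The node $a$ is assigned no later than $v$. Hence $\ctr(a)$ became a center during this turn or an earlier one, and it has degree at least $\deg(u)$.
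\end{proof}

We repeat the procedure until the degree sum of the centers is at most $4n$. Keeping a two-edge path from every node to its center could cost $2n$ edges, which is too many. Instead, we keep the forest and give such paths only to a $1/L$ fraction of the nodes. Contracting pieces of radius $O(L)$ is the usual route to ultra-sparse spanners; see, e.g., \cite{BEG22}.

\begin{mdframed}[backgroundcolor=gray!20]
\textbf{Forming Clusters}
\begin{itemize}
\item All unassigned nodes are light. Read their lists, and extend the forest by a breadth-first search from the assigned nodes. In each component of $G$ that has no assigned node, take any rooted spanning tree. Call the resulting rooted forest $\Phi$.
\item Choose a residue modulo $L$ such that at most $n/L$ nodes have depth in $\Phi$ congruent to it. Call these nodes \emph{anchors}. Let $F$ consist of $\Phi$ and, for each assigned anchor, the edge from its parent to its center, if one is needed.
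\item Set aside every tree of $\Phi$ that has an unassigned root and no anchor.
\item For each remaining node $v$, let $a(v)$ be the first anchor or root on the path from $v$ up to its root. Put $v$ in the cluster centered at $\ctr(a(v))$ if $a(v)$ is assigned, and in the cluster centered at $a(v)$ if not.
\end{itemize}
\end{mdframed}

A tree that is set aside spans a whole component of $G$ and has depth less than $L$. On such a component the oracle accepts exactly the tree edges, which gives stretch at most $2L$. Below, we apply Theorem \ref{thm:core} to the rest of $G$.

\begin{lemma}\label{lem:clusters}
This takes $O(nL)$ expected time and gives a clustering with all radii $L+1$, with $|F\setminus\Phi|\le n/L$, and with $\sum_C\max\{1,D_C/L\}\le6n/L$.
\end{lemma}
\begin{proof}
The bounds on time and on $|F\setminus\Phi|$ are immediate. Each $v$ is within distance $L-1$ of $a(v)$. If $a(v)$ is assigned, it is within distance $2$ of its center in $F$. This gives the radii.

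Consider the cluster of a heavy center $x$. Its assigned members have degree at most $\deg(x)$ by Lemma \ref{lem:centers}, and its other members are light. These clusters therefore contribute at most $\sum_x\deg(x)/L\le4n/L$.

Any other cluster consists of descendants of an unassigned node. These are unassigned and thus light, so the cluster contributes $1$. Its center is an anchor or the root of a tree containing an anchor, so there are at most $2n/L$ such clusters.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Take $L=\lceil280/\eps\rceil$, $r=L$, and $z=1+1/(2L+3)$. Since $z^{2L+3}\le e$, Lemma \ref{lem:clusters} gives $zW\le17n/L$. We may thus apply Theorem \ref{thm:core} with $k=O(L\log(2+n/L))$. It takes expected time $O(nL)=O(T)$ and gives the claimed stretch, and
$$\E|E(H)\setminus\Phi|\le n/L+34n/L\le\eps n/8.$$
Apply Lemma \ref{lem:boost} with $B=\eps n/8$, and recall that $\Phi$ is a forest.
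\end{proof}

\section{Spanning Adjacency Oracle Lower Bounds}

We prove the lower bound in Theorem \ref{thm:main} in a form that also covers $\eps>1$. The instances are two cliques joined by degree-preserving switches, a familiar device in query lower bounds (compare \cite{Lee14,ER18}). An oracle must accept a crossing edge when only one switch is present. If it cannot tell one switch from many, it accepts too many edges.

\begin{theorem}\label{thm:ssslb}
There is a constant $c>0$ such that the following holds for all large $n$, all $1/n\le\eps\le cn$, and all $0<\delta\le1/10$. Suppose an algorithm builds an oracle for \sss{} with probability at least $1-\delta$ on every $n$-node graph. Suppose it makes at most $P$ expected preprocessing probes, and at most $Q\le cn/\max\{1,\eps\}$ probes per query. Then $P=\Omega(\min\{n^2,\ n\eps^{-1}\log(1/\delta)\})$.
\end{theorem}
\begin{proof}
Let $\nu=\lfloor n/2\rfloor$ and $M=\binom\nu2\geq n^2/9$. For a string $x\in\{0,1\}^M$ indexed by the pairs in $[\nu]$, define $G_x$ on $[\nu]\times\{0,1\}$, plus an isolated node if $n$ is odd. For each pair $i=\{u,v\}$ and each $b\in\{0,1\}$, join $(u,b)$ to $(v,b\oplus x_i)$. Sort all lists by first coordinate. Then every probe reads at most one bit of $x$.

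The graph $G_0$ consists of two disjoint cliques. If $e_i$ is the $i$th unit vector, then $G_{e_i}$ has exactly two \emph{crossing} edges between the two sides, and a spanning subgraph must contain one of them.

We may assume that $P\le M/40$. Call the algorithm's random string \emph{typical} if:
\begin{itemize}
\item the set $A$ of bits read while preprocessing $G_0$ has size at most $10P$;
\item the algorithm succeeds on $G_0$; and
\item the algorithm succeeds on $G_{e_i}$ for more than half of the indices $i$.
\end{itemize}
These conditions fail with probability at most $0.1$, $0.1$, and $0.2$, using Markov's inequality for the first and third. So the string is typical with probability at least $0.6$. Fix a typical string.

Choose a set $I$ of $\lceil M/4\rceil$ indices outside $A$ on which the algorithm succeeds. For $i\in I$, preprocessing on $G_{e_i}$ is the same as on $G_0$, and the oracle accepts some crossing edge $f_i$. Let $J_i$ be the set of bits other than $i$ that this query reads. On $G_0$, the oracle accepts a spanning forest $\Psi$ with at least $n-3$ edges. For $f\in\Psi$, let $J_f$ consist of the bits read by the query $f$ on $G_0$, together with the bit that determines whether $f$ is present.

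Now set each bit of $x$ to $1$ independently with probability $\eta=720\eps/n\le 1/2$. With probability at least $(1-\eta)^{10P}\geq e^{-20\eta P}$, the string $x$ vanishes on $A$. Condition on this, so that preprocessing on $G_x$ is the same as on $G_0$. The oracle then accepts every $f\in\Psi$ such that $x$ vanishes on $J_f$. It also accepts every $f_i$ such that $x_i=1$ and $x$ vanishes on $J_i$. Hence $|E(H)|\geq n-3+Y-Z$, where
$$Y=|\{i\in I:x_i=1\}|,\qquad Z=|\{i\in I:x_i=1,\ x|_{J_i}\neq0\}|+|\{f\in\Psi:x|_{J_f}\neq0\}|.$$
The variable $Y$ is binomial with mean $\mu=\eta|I|\geq20\eps n\geq20$. For small $c$ and large $n$,
$$\E Z\le\mu\eta Q+n\eta(Q+1)\le\mu\,(720c+36c+36/n)\le\mu/40.$$
By the Chernoff and Markov inequalities, with probability at least $0.8$ we have both $Y\geq\mu/2$ and $Z\le\mu/4$. In that case $|E(H)|\geq n-3+5\eps n>(1+\eps)n$, and the algorithm fails.

Thus $\delta\geq0.6\cdot0.8\cdot e^{-20\eta P}\geq e^{-20\eta P}/3$. Since $3\le\delta^{-1/2}$, this gives $P\geq\ln(1/\delta)/(40\eta)$.
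\end{proof}

\section{Adjacency Oracles for Spanners of Optimal Size}

\subsection{Clustering by Degree}

To get stretch exactly $2k-1$, we need clusters of larger radius to be correspondingly rarer. As in \cite{ACLP23,BF24}, we try to cover the nodes of degree $d$ by scanning the lists of about $n/d$ random centers. This is too slow when the neighbors of those nodes have much larger degree. In that case we step to such a neighbor and try again. Let $\Lambda=\lceil4\ln n\rceil+1$.

\begin{lemma}\label{lem:chains}
Let $\kappa\geq2$. In expected time $O(n\kappa\Lambda)$ we can find a set $F$ of at most $n$ edges and, for each non-isolated node $v$, a center $\ctr(v)$ and an integer $\rho(v)\geq1$, such that:
\begin{itemize}
\item $\dist_F(v,\ctr(v))\le\rho(v)$ and $\kappa^{\rho(v)-1}\deg(v)<n$; and
\item for all $d,\rho\geq1$, the nodes with $\deg(v)\geq d$ and $\rho(v)=\rho$ have at most $\Lambda n/(d\kappa^{\rho-1})$ distinct centers.
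\end{itemize}
\end{lemma}
\begin{proof}
Draw a uniform bijection $\pi:V\to[n]$, and scan the list of every node $x$ with $\pi(x)\le\kappa\Lambda n/\deg(x)$. The expected cost is $O(n\kappa\Lambda)$. Each non-isolated node $v$ now chooses one edge for $F$.

If $v$ has a scanned neighbor $x$ with $\pi(x)\le\Lambda n/\deg(v)$, it chooses $(v,x)$ and sets $\ctr(v)=x$ and $\rho(v)=1$. Otherwise it samples $\Lambda$ neighbors, looking for one, $u$, with $\deg(u)>\kappa\deg(v)$. It chooses $(v,u)$ and sets $\ctr(v)=\ctr(u)$ and $\rho(v)=\rho(u)+1$. This recursion ends because degrees increase. If some node finds no edge, we restart.

Suppose at least half of the neighbors of $v$ have degree at most $\kappa\deg(v)$. Any such neighbor with $\pi(x)\le\Lambda n/\deg(v)$ is scanned, and there is none with probability at most $e^{-(\Lambda-1)/2}\le n^{-2}$. In the opposite case, the sampling fails with probability at most $2^{-\Lambda}\le n^{-2}$. So we restart with probability at most $1/n$.

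Finally, the last node before $\ctr(v)$ on the path from $v$ has degree at least $\kappa^{\rho(v)-1}\deg(v)$. This quantity is therefore less than $n$, and $\pi(\ctr(v))\le\Lambda n/(\kappa^{\rho(v)-1}\deg(v))$. Both properties follow.
\end{proof}

\subsection{Higher Stretch Spanners}

\begin{proof}[Proof of Theorem \ref{thm:spanner}]
Set $z=(4n)^{1/k}$, $\kappa=2z^2$, and $r=4\Lambda z^2(\log_2n+1)$, and apply Lemma \ref{lem:chains}. Each node of degree at most $r$ forms its own cluster, of radius $0$. The other nodes are clustered according to the triple $(\ctr(v),\rho(v),\lfloor\log_2\deg(v)\rfloor)$, with center $\ctr(v)$ and radius $\rho(v)$. Summing over the powers of two $d\le n$, the weight is
$$W\le n+\sum_d\sum_{\rho\geq1}\frac{\Lambda n}{d\kappa^{\rho-1}}\cdot\frac{2d}r\cdot z^{2\rho}
= n+\frac{2\Lambda nz^2}r\sum_d\sum_{\rho\geq1}2^{1-\rho}\le2n.$$
Thus $z^k\geq2W$. Theorem \ref{thm:core} gives a $(2k-1)$-spanner with at most $n+4zn=O(n^{1+1/k})$ edges in expectation, in expected time $O(nr)=O(n^{1+2/k}\log^2n)$. Lemma \ref{lem:boost} makes the size bound hold with high probability.
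\end{proof}

\subsection{Adjacency Oracles for $5$-Spanners}

For stretch $5$ we can use the centers directly, by keeping one edge for each suitable pair.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Apply Lemma \ref{lem:chains} with $\kappa=r=n^{1/3}$, and store all degrees. The oracle accepts $F$ and all of the at most $nr$ edges that have an endpoint of degree at most $r$.

For any other edge $(u,v)$, the lemma gives $\rho(u),\rho(v)\le2$. Let $d$ be the power of two with $d\le\min\{\deg(u),\deg(v)\}<2d$. We give the edge a \emph{key}. If $\rho(u)=\rho(v)=1$, the key is $(1,d,\{\ctr(u),\ctr(v)\})$. Otherwise, name the endpoints by a fixed rule so that $\rho(v)=2$, and let the key be $(2,d,u,\ctr(v))$. In both cases, if two edges share a key, then either one together with $F$ contains a path of length at most $5$ between the endpoints of the other.

Let each node $v$ sample each incident edge independently with probability $\min\{1,r/\deg(v)\}$, and record one sampled edge for every key that has one. The oracle accepts the recorded edges, and all edges whose key has no recorded edge. This yields a $5$-spanner.

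An edge with parameter $d$ is sampled with probability at least $p=r/(2d)$. So a key with $t$ edges contributes at most $1+t(1-p)^t\le2/p$ edges in expectation. There are at most $(\Lambda n/d)^2+\Lambda n^2/(d\kappa)$ keys with parameter $d$, and $d>r/2$. The expected total is at most
$$\sum_d\left(\frac{4\Lambda^2n^2}{dr}+\frac{4\Lambda n^2}{r\kappa}\right)=O(n^{4/3}\log^2n).$$
The expected time is $O(n^{4/3}\log n)$, and Lemma \ref{lem:boost} completes the proof.
\end{proof}

\section{Lower Bounds for Spanners}

We prove the following more general statement.

\begin{theorem}\label{thm:spannerlb}
Fix $h\geq1$, and assume that for all large $N$ there is an $N$-node graph with $\Omega(N^{1+1/h})$ edges and girth at least $2h+2$. There is $c>0$ such that the following holds for large $n$ whenever $s\geq\log n$, $Q\geq1$, and $sQ\le cn$. Suppose an algorithm builds, with probability at least $9/10$, an oracle with $Q$ probes per query for a subgraph with at most $sn$ edges and stretch less than $6h+5$. Then on some input its expected number of preprocessing probes is
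$$\Omega\left(\frac ns\cdot\Big(\frac n{sQ}\Big)^{1/(h+1)}\right).$$
\end{theorem}

Theorem \ref{thm:introlb} follows by taking $h=\lfloor k/3\rfloor$. Indeed, $2k-1\le6h+3$, and $h+1\le(k+3)/3$ gives $\alpha\geq1+\frac2k-\frac{12}{k(k+3)}$.

The idea is to replace each node of a high-girth graph by a dense gadget that takes two steps to cross, and each edge by a hidden bundle of parallel links. Almost all links in a bundle are redundant. However, an oracle cannot safely reject a link until it has seen another part of the same bundle.

\subsection{The Construction}

Let $\eta=1/(80Q)$ and $b=\lceil Ks/\eta\rceil$, where $K$ is a large constant depending on $h$. Let $N$ be the largest integer such that $8Nyb\le n$, where $y=\lceil N^{1/h}\rceil$. If $c$ is small then $N$ is large, $Nyb=\Theta(n)$, and $y=\Theta((n/b)^{1/(h+1)})$.

Fix a \emph{host} graph $\Gamma$ with at most $N$ nodes, maximum degree at most $y$, girth at least $2h+2$, and $M=\Theta(Ny)$ edges. To obtain it, take the assumed graph on $\lfloor N/2\rfloor$ nodes, keep at most $Ny/4$ of its edges, and split the nodes of degree above $y$. Splitting does not reduce the girth.

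\paragraph{Gadgets.} Let $\Delta=2yb$. Each host node $a$ is replaced by four copies of $\mathbb Z_\Delta$: the \emph{ports} $X_a^0,X_a^1$ and the \emph{fillers} $Y_a^0,Y_a^1$. We join $X^0_a$ completely to $Y^0_a$, and $X_a^1$ completely to $Y_a^1$. Add isolated nodes to reach $n$ nodes, and fix the order of all lists. This is the \emph{base graph}.

The edges of a gadget are partitioned into \emph{cells}. The cell $(a,i,j)$ consists of the edge from $i\in X_a^0$ to $j\in Y_a^0$ and the edge from $i\in X_a^1$ to $i+j\in Y_a^1$. To \emph{open} the cell, delete both edges and join the two fillers. Different cells add different edges.

\paragraph{Switches.} Divide $\mathbb Z_\Delta$ into $2y$ blocks of size $b$. Each host node $a$ independently chooses a uniform injection $f\mapsto B_a(f)$ from its incident host edges to the blocks. For $f=aa'$, every pair $(i,j)\in B_a(f)\times B_{a'}(f)$ is a \emph{switch} of $f$. Turning it on opens the cells $(a,i,j)$ and $(a',j,i)$, and adds two \emph{links}, from $i\in X_a^t$ to $j\in X_{a'}^t$ for $t=0,1$. New edges take over the list positions of deleted ones. Different switches use different cells, so the graph stays simple and no degree changes.

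The random input $G$ is obtained by turning each switch on independently with probability $\eta$. Each host edge has $\mu=\eta b^2$ switches on in expectation. For large $K$ we have $\mu\geq K\log n$ and $\mu M>5sn$.

Once the blocks are fixed, the answer to a probe depends on at most one switch, and we say that the probe \emph{reads} this switch. If there is no such switch, or if it is off, the answer is the same as in the base graph. For a switch $\zeta$ of $f$ that is on, let $G_\zeta$ be $G$ with all other switches of $f$ turned off.

\begin{lemma}\label{lem:detour}
Every subgraph of $G_\zeta$ with stretch less than $6h+5$ contains a link of $\zeta$.
\end{lemma}
\begin{proof}
Consider a path between the endpoints of a link of $\zeta$ that avoids both links of $\zeta$. It projects to a walk in $\Gamma-f$ between the endpoints of $f$. So it uses links of at least $2h+1$ different host edges other than $f$.

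Label each port by the host edge that owns its block, if there is one. The labels along the path begin and end with $f$, and so they change at least $2h+2$ times. Links join ports with equal labels, and no other edge joins two ports. Hence each change takes at least two edges that are not links. The path has length at least $(2h+1)+2(2h+2)=6h+5$.
\end{proof}

\subsection{Analysis}

Say that preprocessing \emph{discovers} a host edge $f$ at the first time it reads a switch of $f$ that is on.

\begin{lemma}\label{lem:discover}
The probability that at least $\ell$ host edges are discovered within $P'$ probes is at most $\binom{P'}{\ell}(\eta/y)^\ell$.
\end{lemma}
\begin{proof}
To \emph{reveal} a host edge is to expose its two blocks and the states of its switches. Condition on this data for any set of revealed host edges. For an unrevealed $f=aa'$, the blocks $B_a(f)$ and $B_{a'}(f)$ are independent, and each is uniform among more than $y$ choices. So a given pair $(i,j)$ is a switch of $f$ that is on with probability at most $\eta/y^2$. A probe concerns at most one cell or one possible link, and hence at most $y$ triples $(f,i,j)$. It therefore reads an on switch of an unrevealed host edge with probability at most $\eta/y$.

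Fix the algorithm's random string and times $t_1<\dots<t_\ell$, and simulate the algorithm as follows. At other times, answer as though all switches of unrevealed host edges were off. At each listed time, check whether the probe reads an on switch of an unrevealed host edge. If so, reveal that host edge and answer truthfully; if not, abort.

Any history of a simulation that has not aborted occurs exactly when its revealed host edges have the revealed data. So the bound above applies at each listed time, and the simulation passes all $\ell$ checks with probability at most $(\eta/y)^\ell$. If the first $\ell$ discoveries of the true run occur at these times, then the simulation agrees with the true run and passes. A union bound over the times completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spannerlb}]
Suppose the expected number of preprocessing probes is at most $P=My/(2000\eta)$ on every input. Since $M=\Theta(n/b)$ and $\eta b=\Theta(s)$, this is of the order stated in the theorem. We derive a contradiction.

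With probability at least $0.9$, preprocessing on $G$ makes at most $10P$ probes. Lemma \ref{lem:discover} with $\ell=\lceil M/2\rceil$ bounds the probability of $\ell$ discoveries within these probes by $(e/100)^\ell<0.1$. So with probability at least $0.8$, at least $M/2$ host edges are never discovered. By Chernoff bounds, with probability at least $0.99$ every host edge has at least $0.9\mu$ switches on.

Let $\zeta$ be a switch of $f$ that is on, and run the algorithm on $G_\zeta$ with the same random string. Call $\zeta$ \emph{spoiled} if this run fails, or if its queries to the two links of $\zeta$ read another switch of $f$ that is on in $G$. Given the blocks and that $\zeta$ is on, the graph $G_\zeta$ is independent of the random string and of the other switches of $f$. So $\zeta$ is spoiled with probability at most $1/10+2Q\eta=1/8$. By Markov's inequality, with probability at least $1/2$ at most $\mu M/4$ switches are spoiled.

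Now suppose that $f$ is not discovered and $\zeta$ is not spoiled. Then preprocessing, and the queries to the links of $\zeta$, proceed identically on $G$ and on $G_\zeta$. By Lemma \ref{lem:detour}, the oracle for $G$ accepts a link of $\zeta$. Hence, with probability at least $1-0.2-0.01-0.5=0.29$,
$$|E(H)|\geq0.9\mu\cdot M/2-\mu M/4=\mu M/5>sn.$$
This contradicts the success probability of $9/10$.
\end{proof}

\end{document}
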